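# Critical relaxation near a surface: the edge exponent at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semi-infinite $O(n)$ model with purely dissipative dynamics, quenched from a disordered state to its critical point. The edge where the surface meets the initial time carries an exponent $\theta_E$, which has so far been known to first order in $\epsilon=4-d$. We calculate it to order $\epsilon^2$, for every $n$ and for both the ordinary and the special transition. In the Ising case,
$$\theta_E^{\rm (ord)}=-0.0352\,\epsilon-0.0234\,\epsilon^2,\qquad \theta_E^{\rm (sp)}=0.0610\,\epsilon-0.0411\,\epsilon^2 .$$
The calculation follows one spatial moment of the response function, which reduces the two-loop diagrams to elementary constants and one-dimensional integrals. The same expressions reproduce the known two-loop initial-slip exponent and both known two-loop surface exponents.

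## 1. Introduction

A critical system keeps a long memory of its boundaries, whether they lie in space or in time. Suppose that a sample with a flat surface is quenched to its critical temperature, perturbed at a distance $y$ from the surface at time $s$, and observed at a much later time $t$. With $z$ the dynamic exponent, the perturbation can approach the boundaries in three ways:

- (i) for $y\to0$ at fixed $s$, the response is governed by the equilibrium surface exponents [3–5];
- (ii) for $s\to0$ at fixed $y$, it is governed by the bulk initial-slip exponent [6];
- (iii) for $y^z\sim s\to0$, it probes the intersection of the two boundaries, called the *edge*.

The exponents of (i) and (ii) have been known to order $\epsilon^2$ since the 1980s. Early work on (iii) concluded that they also suffice at the edge [7, 8]. Marcuzzi, Gambassi and Pleimling [2] then found an independent exponent $\theta_E$, and Marcuzzi and Gambassi [1] gave its one-loop derivation for the $O(n)$ model. To our knowledge, no higher order has been calculated since. Recent studies of boundary initial slip [14] concern quantum dynamics in imaginary time, which is a different problem.

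Here we obtain the next order, equation (3.28). Section 2 collects the published results that we use. Section 3 derives the two-loop contributions, tests them against cases (ii) and (i), and evaluates them at the edge. Section 4 compares the outcome with earlier predictions and simulations, and section 5 concludes.

## 2. Surface criticality and relaxation after a quench

### 2.1. Spatial boundaries: ordinary and special exponents

The $n$-component field $\varphi$ occupies the half-space $x>0$, with parallel coordinates $\boldsymbol\rho$ and free energy
$$\mathcal F=\int_{x>0} d^dx\left[\frac12(\nabla\varphi)^2+\frac{r_0}{2}\varphi^2+\frac{g}{4!}(\varphi^2)^2\right]+\frac{c_0}{2}\int_{x=0}d^{d-1}\rho\;\varphi^2 .$$
In dimensional regularisation the bulk critical point is $r_0=0$. The special transition is $c_0=0$ (Neumann condition), and the ordinary one is $c_0=\infty$ (Dirichlet condition) [3]. We label them by $\sigma=+1$ and $\sigma=-1$, respectively, and define
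$$b_0=\frac{1-\sigma}{2},\qquad D=2-\sigma,\qquad \delta=\frac\epsilon2,\qquad \kappa=\frac{n+2}{n+8}\,\delta,\qquad a=\frac{n+2}{6}\frac{g}{(4\pi)^{d/2}} .$$
The renormalised coupling $a_R$ and its fixed point are [12]
$$a=\mu^\epsilon a_R\left[1+\Big(1+\frac{6}{n+2}\Big)\frac{a_R}{\delta}+O(a_R^2)\right],\qquad a_R^*=\kappa\left[1+\frac{3(3n+14)}{(n+8)^2}\epsilon\right]+O(\epsilon^3).\tag{2.1}$$

Near the surface the field scales as $x^b$, with $b=(\beta_1-\beta)/\nu=(\eta_\parallel-\eta)/2$. To order $\epsilon^2$, $\eta=(n+2)\epsilon^2/[2(n+8)^2]$ and [4, 5]
$$\eta_\parallel^{\rm (ord)}=2-2\kappa-\frac{(n+2)(17n+76)}{2(n+8)^3}\epsilon^2,\qquad \eta_\parallel^{\rm (sp)}=-2\kappa+\frac{5(n+2)(4-n)}{2(n+8)^3}\epsilon^2.\tag{2.2}$$

### 2.2. Temporal boundaries: initial slip and the edge

The dynamics is that of model A [10],
$$\partial_t\varphi=-\frac{\delta\mathcal F}{\delta\varphi}+\text{noise},$$
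with Gaussian white noise of strength 2. The fixed point describing a disordered initial state is $\varphi(t=0)=0$ [6]. The dynamic exponent is $z=2+[6\ln(4/3)-1]\eta+O(\epsilon^3)$, and the surface does not change it [11].

In the bulk, a small initial magnetisation grows as $t^{\theta'}$. Here $\theta'=\theta+(2-\eta-z)/z$, where $\theta$ is the initial-slip exponent of the response, and [6, 13]
$$\theta'=\frac\kappa2\left[1+\frac{6\epsilon}{n+8}\Big(\frac{n+3}{n+8}+\ln\frac32\Big)\right]+O(\epsilon^3).\tag{2.3}$$

Let $R(x,t;y,s)$ be the response at zero parallel wavevector. The edge exponent of [1, 2] is defined by the behaviour
$$R(x,t;\ell y,\ell^zs)\propto\ell^{\,b-z\theta-z\theta_E}\qquad(\ell\to0),\tag{2.4}$$
and its known value is
$$\theta_E=\frac\kappa2\,\big(3^{\sigma/2}-1\big)+O(\epsilon^2).\tag{2.5}$$

We work within the usual framework of renormalised perturbation theory, as those papers do. Equation (2.4) then expresses the short-distance expansion of the response field $\tilde\varphi$. Its leading term is the edge field $\partial_y^{\,b_0}\tilde\varphi|_{y=s=0}$, which has its own renormalisation factor.

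## 3. Quench in the presence of a surface: the edge exponent to second order

### 3.1. Propagators and the moment of the response

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, let $G^\parallel_t(\boldsymbol\rho)$ be the heat kernel in $d-1$ dimensions, and put $K_t(x,y)=G_t(x-y)+\sigma G_t(x+y)$. We call the second term of $K$ the image term. For $t>s$ the free response and correlation functions are
$$R^{(0)}=G^\parallel_{t-s}K_{t-s},\qquad C^{(0)}=\int_{t-s}^{t+s}du\;G^\parallel_uK_u .\tag{3.1}$$

Denote by $m(x,t)$ the response, at zero parallel wavevector, to the bare edge field. At zeroth order $m_0=2G_t(x)$ for $\sigma=+1$, and $m_0=xG_t(x)/t$ for $\sigma=-1$. We study
$$M(t)=\int_0^\infty dx\,x^{b_0}m(x,t),\qquad \zeta=t\,\frac{d\ln M}{dt}.$$
This moment is conserved by free diffusion, and $M=1$ at zeroth order. The integral over $x$ creates no new divergence: near $d=4$, $m$ is integrable at the surface, and it has Gaussian tails order by order. All multiplicative renormalisation factors drop out of $\zeta$.

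Bulk scaling gives $R$ the dimension of $t^{(1-\eta-z)/z}$. Together with (2.4), this implies that at the fixed point $m=t^{\theta'+\theta_E-(1+b)/z}f(x^z/t)$. Therefore
$$\zeta^*=\theta'+\theta_E+\frac{b_0-b}{z}.\tag{3.2}$$

Through order $g^2$, the Dyson equation reads
$$(\partial_t-\partial_x^2+V_1+V_2)\,m(x,t)=\int_0^tds\int_0^\infty dy\,\Sigma(x,t;y,s)\,m_0(y,s).\tag{3.3}$$
The tadpole is $V_1=\frac{n+2}{6}g\,C^{(0)}(x,t;x,t)$, which is the one-loop potential also used in [8]. With $c=4/u$ in (3.1),
$$V_1(x,t)=a\,4^{\delta-1}\int_{2/t}^\infty dc\,c^{-\delta}\big(1+\sigma e^{-cx^2/4}\big).\tag{3.4}$$
In the first term, $\int_{2/t}^\infty$ means $-\int_0^{2/t}$, which implements the shift of the critical temperature. The two-loop self-energies are the nested tadpole and the sunset:
$$V_2=-\frac{n+2}{3}g\int_0^tds\int d^{d-1}\rho\int_0^\infty dy\;R^{(0)}\,V_1(y,s)\,C^{(0)},\qquad \Sigma=\frac{n+2}{6}g^2\int d^{d-1}\rho\;R^{(0)}\big[C^{(0)}\big]^2 .\tag{3.5}$$
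All propagators in (3.5) join $(y,s)$ to $(x,t)$.

From now on we set $t=1$ and $\tau=1-s$. The function $x^{b_0}K_\tau(x,y)m_0(y,s)$ is the joint density of $(X_1,X_s)$, where $X$ is the modulus of a $D$-dimensional Brownian motion started at the origin. Averages over this density are Gaussian:
$$\big\langle e^{-pX_1^2/4-qX_s^2/(4s)}\big\rangle=(1+p+q+\tau pq)^{-D/2}.\tag{3.6}$$

Multiply (3.3) by $x^{b_0}$, integrate over $x$, iterate once and divide by $M$. This gives
$$\zeta=a\,\zeta_1(\delta)+a^2\Big[T+\frac{6}{n+2}S\Big],\qquad T=\mathcal C+\mathcal B,$$
where
$$\begin{aligned}
a\zeta_1&=-\langle V_1(X_1,1)\rangle, &\qquad a^2\mathcal C&=\int_0^1ds\;{\rm Cov}\big[V_1(X_1,1),V_1(X_s,s)\big],\\
a^2\mathcal B&=-\langle V_2(X_1,1)\rangle, &\qquad \frac{6a^2}{n+2}S&=\int_0^1ds\iint_0^\infty dx\,dy\;x^{b_0}\,\Sigma\,m_0 .
\end{aligned}$$

After inserting (2.1), the coefficient of $a_R^2$ becomes
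$$\Big(T+\frac{\zeta_1}{\delta}\Big)+\frac{6}{n+2}\Big(S+\frac{\zeta_1}{\delta}\Big).$$
Renormalisability thus requires both $T$ and $S$ to have the pole $-\zeta_1(0)/\delta$, which we verify below. The renormalisation of the time scale first affects $\zeta$ at order $a_R^3$.

Since $\delta=\kappa[1+6/(n+2)]$, the fixed-point value is
$$\zeta^*=a_R^*\,\zeta_1(0)+\kappa^2\Big[\hat T+\frac{6}{n+2}\hat S\Big]+O(\epsilon^3).\tag{3.7}$$
Here $\hat T$ and $\hat S$ are the constant terms of the Laurent series of $T$ and $S$ in $\delta$, each increased by $2\zeta_1'(0)$.

We split every quantity into a bulk part (b), which contains no image term, and a surface part (s). At first order, (3.4) and (3.6) give
$$\zeta_1^{\rm b}=\frac{2^{\delta-1}}{1-\delta},\qquad \zeta_1^{\rm s}=-\sigma\,4^{\delta-1}\int_2^\infty dc\,c^{-\delta}(1+c)^{-D/2}.\tag{3.8}$$
We write $\zeta_1^{\rm s}=2^\delta[h+\chi\delta+O(\delta^2)]$. With $L=\ln(2+\sqrt3)$, an integration by parts yields
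$$h=\tfrac12\,3^{\sigma/2},\qquad \chi=(1+\sigma)h-\tfrac12L .\tag{3.9}$$
Inserting $\zeta_1(0)=\frac12+h$ and $(b_0-b)/z=\kappa/2+O(\epsilon^2)$ into (3.2) already reproduces (2.5).

### 3.2. Second-order corrections

We first reduce the three contributions to parameter integrals. Once the critical temperature has been shifted, these converge for $\frac12<\delta<1$. They are continued analytically from there to $\delta=0$.

*Two successive tadpoles.* The bulk part of $V_1$ does not depend on position and drops out of the covariance. From (3.4) and (3.6),
$$\mathcal C=16^{\delta-1}\int_0^1ds\,s^{\delta-1}[\Psi(s)-\Psi(0)],\qquad \Psi(s)=\iint_2^\infty\frac{dp\,dq\,(pq)^{-\delta}}{(1+p+q+\tau pq)^{D/2}}.\tag{3.10}$$

*Nested tadpole.* Put $W=\tau+u$, with $u$ the parameter of $C^{(0)}$. The parallel integral in (3.5) gives $(4\pi W)^{-(d-1)/2}$. Reflection symmetry extends the $x$ and $y$ integrals to the whole line, where the weight $x^{b_0}m_0(x,1)$ becomes $(4\pi)^{-1/2}\mathcal D\,e^{-\omega x^2/4}$. The operation $\mathcal D$ means "set $\omega=1$" for $\sigma=+1$, and "apply $-2\partial_\omega$ at $\omega=1$" for $\sigma=-1$.

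The remaining integrals are of the form
$$\iint_{\mathbb R^2}dx\,dy\;e^{-[\omega x^2+cy^2+\alpha(x-y)^2+\beta(x+y)^2]/4}=\frac{4\pi}{\sqrt{\omega c+(\omega+c)(\alpha+\beta)+4\alpha\beta}} .\tag{3.11}$$
Here $(\alpha,\beta)=(1/\tau+1/u,\,0)$ for the direct term of $C^{(0)}$, labelled $j=0$, and $(\alpha,\beta)=(1/\tau,\,1/u)$ for its image, labelled $j=1$. Let $i=0,1$ label the two terms of (3.4). Then $\mathcal B=\sum_{i,j}\mathcal B_{ij}$, with
$$\mathcal B_{ij}=\sigma^{i+j}\,2^{2\delta-1}\int_0^2dW\,W^{\delta-3/2}\int_0^{W/2}d\tau\int_{2/s}^\infty dc\,c^{-\delta}\;\mathcal D\,\Delta_j(i\,c)^{-1/2},\tag{3.12}$$
$$\Delta_j(c)=\omega W+4j+c\,(W+\omega\tau u),\qquad u=W-\tau .$$

*Sunset.* Let $u_1,u_2$ be the parameters of the two correlation lines, and put $p_l=\tau/u_l$ and $P=1+p_1+p_2$. The parallel integral gives $(4\pi)^{1-d}(u_1u_2P)^{-(d-1)/2}$. The normal integrals follow from (3.11) and its second moment $\langle xy\rangle$:
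$$\int_0^\infty dx\int_{\mathbb R}dy\;x^{b_0}m_0(y,s)\,e^{-[\alpha(x-y)^2+\beta(x+y)^2]/4}=\frac{\sqrt{4\pi}\,(\alpha-\beta)^{b_0}}{(\alpha+\beta+4s\alpha\beta)^{D/2}} .$$
Now replace $s$ by $k=4s/\tau$. The conditions $u_l<1+s$ become $k>k_r=2(1-r)/r$, where $r=\min(p_1,p_2)$. The result is
$$S=\frac14\iint_0^1dp_1dp_2\,(p_1p_2)^{-\delta}P^{\delta-2}\int_{k_r}^\infty dk\,\Big(1+\frac k4\Big)^{-2\delta}\big[1+2\sigma F(p_1)+F(p_1+p_2)\big],\tag{3.13}$$
$$F(p)=\frac{(1-2p/P)^{b_0}}{(1+kH)^{D/2}},\qquad H=\frac{p\,(P-p)}{P}.$$
The three terms in the bracket contain zero, one and two images.

#### 3.2.1. Bulk terms and the initial slip

The image-free parts of (3.12) and (3.13) are
$$\mathcal B_{00}=-\frac{2^{2\delta-1}}{1-\delta}\int_0^1dw\,w^{\delta-2}\,\frac{1-(1-w)^\delta}{\delta}=-\frac1{2\delta}-1-\ln2+O(\delta),$$
$$S^{\rm b}=-\frac{2^{2\delta}}{1-2\delta}\int_0^1dr\,r^{\delta-1}(1+r)^{1-2\delta}\int_r^1\frac{dp\,p^{-\delta}}{(1+r+p)^{2-\delta}}=-\frac1{2\delta}-\frac32+\ln\frac34+O(\delta).$$
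In the second line we used $\int_0^1dp\,p^{-\delta}(1+p)^{\delta-2}=2^{\delta-1}/(1-\delta)$.

Both poles have the required residue. Adding $2(\zeta_1^{\rm b})'(0)=1+\ln2$ gives $\hat T^{\rm b}=0$ and $\hat S^{\rm b}=\ln\frac32-\frac12$. With these values, (3.7) coincides with (2.3). The bulk part of $\zeta^*$ is therefore $\theta'$, and (3.2) reduces to
$$\theta_E=\zeta^{{\rm s}*}-\frac{b_0-b}{z}.\tag{3.14}$$

#### 3.2.2. Surface terms and their poles

Three of the tadpole terms are regular at $\delta=0$.

- In $\mathcal B_{01}$ the $c$ integral is elementary, and the rest converges.
- In $\mathcal C$, the coefficient of $s^l$ in $\Psi$ is $(D/2)_l/l!$ times the square of $B(l+1-\delta,D/2-1+\delta)+O[(2/3)^l]$. Here $B$ is Euler's beta function and $(\cdot)_l$ is the rising factorial. The non-analytic terms of $\Psi$ at $\tau=0$ are thus $\tau^{D/2-2+2\delta}$ times integer powers of $\tau$.
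- In $\mathcal B_{11}$, write the $c$ integral as $\int_0^\infty-\int_0^{2/s}$. The expansion of the $W$ integrand at small $W$ then contains only $W^{-3/2+2\delta}$ and $W^{-1/2+\delta}$, times integer powers of $W$.

Half-integer powers produce no pole. We may therefore evaluate $\mathcal C$ and $\mathcal B_{11}$ at $\delta=0$ as Hadamard finite parts, denoted by FP.

The pole of $T^{\rm s}$ comes from $\mathcal B_{10}$. At small $W$, its integrand in the $(W,\tau)$ plane is $-2\zeta_1^{\rm s}(\delta)W^{\delta-2}[1+O(W)]$. Hence
$$\mathcal B_{10}=-\frac{2^\delta\zeta_1^{\rm s}(\delta)}{\delta}+\lim_{w_0\to0}\Big[\mathcal B_{10}\big|_{\delta=0,\;W>2w_0}+h\ln\frac1{w_0}\Big]+O(\delta),\tag{3.15}$$
and the residue is again the required one.

At $\delta=0$, the continued $c$ integral of $\Delta_j^{-1/2}$ equals $-2\sqrt{\Delta_j(2/s)}/(W+\omega\tau u)$. We do the $W$ integral next, and define
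$$N_j(\tau)=\int_{2\tau}^2dW\,\frac{\sqrt{\Delta_j(2/s)}}{W^{3/2}(W+\omega\tau u)}.\tag{3.16}$$
This order of integration replaces the cutoff $W>2w_0$ by $\tau>w_0$. For $\mathcal B_{10}$, the omitted strip contributes $-2h\int_0^{w_0}d\tau\int_{2w_0}^2dW/W^2\to-h$. For $\mathcal B_{11}$, it contributes no constant term. Collecting everything,
$$\hat T^{\rm s}=\chi-h+\mathcal C+\mathcal B_{01}+I,\qquad I={\rm FP}\int_0^1d\tau\Big[\frac h\tau-\mathcal D(\sigma N_0+N_1)\Big].\tag{3.17}$$

In the surface part of the sunset, the only logarithmic region is $p_1=r\to0$ in the term $F(p_1)$. There $H=r[1+O(r)]$. The substitution $k=c/r$ turns the $k$ integral, including its factor $\frac14$, into $-\sigma r^{2\delta-1}\zeta_1^{\rm s}(2\delta)$. This region therefore gives
$$-\frac{2^\delta\,\zeta_1^{\rm s}(2\delta)}{\delta(1-\delta)},\tag{3.18}$$
which has the last of the required poles.

In the remainder we set $\delta=0$ and use
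$$\frac14\int_{k_r}^\infty dk\,(1+kH)^{-D/2}=-\frac{\sigma\,v^\sigma}{2H},\qquad v=\sqrt{1+k_rH}.$$
At fixed $r$ we take $H$ as the integration variable. There are three cases:

| Term | $dH$ | $1-2p/P$ | Range of $H$ |
|---|---|---|---|
| $F(p_1)$, $p_1=r$ | $r^2dp_2/P^2$ | $-(1-2H/r)$ | $H_1$ to $H_2$ |
| $F(p_1)$, $p_2=r$ | $(1+r)^2dp_1/P^2$ | $1-2H/(1+r)$ | $H_1$ to $H_4$ |
| $F(p_1+p_2)$, twice | $dP/P^2$ | $1-2H$ | $H_3$ to $H_4$ |

The limits are
$$H_1=\frac{r(1+r)}{1+2r},\qquad H_2=\frac{2r}{2+r},\qquad H_3=\frac{2r}{1+2r},\qquad H_4=\frac{1+r}{2+r}.$$
Let $U_\alpha(H)$ be a primitive of $(1-2H/\alpha)^{b_0}v^\sigma/H$. Then
$$\hat S^{\rm s}=J-h(1+\ln2),\tag{3.19}$$
$$J=\int_0^1dr\left\{\frac hr-\frac{\sigma}{r^2}\big[U_r\big]_{H_1}^{H_2}-\frac{1}{(1+r)^2}\big[U_{1+r}\big]_{H_1}^{H_4}-\sigma\big[U_1\big]_{H_3}^{H_4}\right\}.\tag{3.20}$$

#### 3.2.3. Equilibrium limit and the surface exponents

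Before evaluating these expressions for the quench, we test them on a system in equilibrium that is perturbed at its surface at time zero. In that case $\zeta^{{\rm s}*}$ must equal $(b_0-b)/z$.

Only the integration limits change. The lower limits of $c$, $p$, $q$ and $k$ become zero, while $W$ and $\tau$ in $\mathcal B$ extend to infinity. The subtraction $h/\tau$ in $I$ still applies only for $\tau<1$.

Now $\zeta_1^{\rm s}=-\sigma4^{\delta-1}B(1-\delta,D/2-1+\delta)$, so that
$$h=\tfrac12,\qquad \chi=\tfrac12(1+\sigma-\ln2),\qquad \mathcal B_{01}=0,\qquad \mathcal C=\tfrac14\sum_{l\ge1}B(l,D/2)=-\tfrac12\sigma,$$
where the sum is understood by analytic continuation.

At $\omega=1$ one has $N_0=\tau^{-2}\ln[(1+\tau)/(1+\tau/2)]$. Also, with $\gamma=1+2/\tau$,
$$N_1=\frac{2}{\tau^2}\Big[\gamma\,{\rm artanh}\frac v\gamma-v\Big]_{v=1}^{\sqrt\gamma}.$$
The dependence on $\omega$ follows by rescaling $\tau$ and $W$. This gives
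$$\int_{w_0}^\infty N_0\,d\tau\simeq\frac{\sqrt\omega}2\big[1-\ln(2\omega w_0)\big],\qquad {\rm FP}\int_0^\infty N_1\,d\tau=-\frac{\sqrt\omega}2,$$
and hence $I=\frac12\ln2$ for both transitions.

In the sunset $v=1$, so $U_\alpha=\ln H-2b_0H/\alpha$ and $J=\frac12(\ln2-\sigma)$. Equations (3.17) and (3.19) become $\hat T^{\rm s}=0$ and $\hat S^{\rm s}=-(1+\sigma)/2$. Thus
$$\frac{b_0-b}{z}=\frac{a_R^*}{2}-\frac{3(1+\sigma)}{n+2}\,\kappa^2+O(\epsilon^3).\tag{3.21}$$
This is equivalent to both expansions in (2.2), for all $n$. The test covers the combinatorial factors, the signs of the images and the finite terms left by the subtractions.

#### 3.2.4. Edge contributions

We return to the quench, with $h$ and $\chi$ given by (3.9). For $\mathcal B_{01}$, an integration by parts followed by the substitution $v^2=1+2/w$ gives
$$\mathcal B_{01}=\frac\sigma2\int_0^1dw\,\frac{w^{b_0-3/2}\ln(1-w)}{(w+2)^{D/2}}=\frac L2-h\ln6 .\tag{3.22}$$

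For $\mathcal C$, integrate (3.10) over $p$ and then substitute $v^2=3+(1+2\tau)q$. With $v_0=\sqrt{9-4s}$ and $\phi=\arcsin[\sqrt s/(3-2s)]$,
$$\Psi_-=\frac{4\phi}{\sqrt{s\tau}},\qquad \Psi_+=\frac{4v_0}{\tau}+\frac{4\sqrt s\,\phi}{\tau^{3/2}} ,$$
where subscripts $\pm$ denote $\sigma$. Integrating the terms containing $\phi$ by parts leaves
$$4\mathcal C_-=\frac23+\int_0^1\frac{ds}{s}\Big[\frac{3+2s}{(3-2s)v_0}-\frac13\Big],\qquad 4\mathcal C_+=-2\sqrt5+\int_0^1ds\Big[\frac{v_0-3}{s}+\frac{8(3-s)}{(3-2s)v_0}\Big].$$
These integrals are rational in $v_0$. With $L_1=\ln[6/(3+\sqrt5)]$ and $L_2=\ln(4+\sqrt{15})-L$,
$$\mathcal C_-=\frac{1+L_1+\sqrt3L_2}{6}=0.40486,\qquad \mathcal C_+=\frac{3L_1+\sqrt3L_2-\sqrt5}{2}=-0.26728 .\tag{3.23}$$

The integrands of $I$ and $J$ are elementary as well. In (3.16), use the variable $\xi$ defined by
$$\xi^2(W)=\frac{\omega\tau^2\,\Delta_j(2/s)}{W(\omega\tau+2j)^2},$$
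which is linear in $1/W$. The integrand becomes proportional to $\xi^2d\xi/(1-\xi^2)$, and
$$N_j=\frac{2(\omega\tau+2j)}{\omega^{3/2}\tau^3}\left[\frac12\ln\Big|\frac{1+\xi}{1-\xi}\Big|-\xi\right]_{\xi(2)}^{\xi(2\tau)}.\tag{3.24}$$
In (3.20),
$$U_\alpha=\ln\frac{v-1}{v+1}+\begin{cases}2v,&\sigma=+1,\\ -4v/(\alpha k_r),&\sigma=-1.\end{cases}\tag{3.25}$$

Only $I_+$ needs a finite part, because $N_1\simeq(\sqrt2/3)\tau^{-3/2}$ at small $\tau$. We add $(\sqrt2/3)\sqrt s\,\tau^{-3/2}$ to its integrand. The finite part of this added term is $-\pi\sqrt2/3$, so we compensate by adding $\pi\sqrt2/3$ to the integral.

The substitutions $s=\sin^2(\pi q/2)$ in $I$ and $r=q^2$ in $J$ make all four integrands smooth on $0\le q\le1$. Table 1 lists them at the nodes of the five-point Gauss–Legendre rule.

**Table 1.** Integrands of $I$ and $J$, including Jacobians, evaluated by hand from (3.24) and (3.25).

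| $q$ | weight | $I_+-\pi\sqrt2/3$ | $I_-$ | $J_+$ | $J_-$ |
|---|---|---|---|---|---|
| 0.046910 | 0.118463 | 0.1892 | 0.0669 | −7.1719 | 0.0662 |
| 0.230765 | 0.239314 | 0.7297 | 0.3334 | −3.8042 | 0.3202 |
| 0.500000 | 0.284444 | 0.8831 | 0.6603 | −0.1727 | 0.5380 |
| 0.769235 | 0.239314 | −0.3258 | 0.6023 | 1.3956 | 0.5723 |
| 0.953090 | 0.118463 | −2.3843 | 0.2492 | 1.7104 | 0.5741 |
| weighted sum | | 0.0878 | 0.4492 | −1.2725 | 0.4425 |

We evaluated each integral in a second way. We expanded $N_0$ in powers of $s\tau$, integrated the logarithms in $N_1$ and $J_+$ by parts before applying quadrature, and used a four-point rule for $J_-$. The results differ from table 1 by less than $2\times10^{-4}$. This is an estimate of the quadrature error, not a rigorous bound.

Define $X_\sigma=\hat T^{\rm s}$ and $Z_\sigma=\hat S^{\rm s}+(1+\sigma)/2$. Equations (3.9), (3.17), (3.19) and (3.22) give the exact expressions
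$$X_\sigma=\frac{3^{\sigma/2}}2(\sigma-\ln6)+\mathcal C_\sigma+I_\sigma,\qquad Z_\sigma=\frac{1+\sigma}2-\frac{3^{\sigma/2}}2(1+\ln2)+J_\sigma .\tag{3.26}$$
Numerically,
$$X_+=0.616,\qquad Z_+=-1.739,\qquad X_-=0.048,\qquad Z_-=-0.046 .\tag{3.27}$$

Inserting (3.7) and (3.21) into (3.14), we obtain the main result. With $e_\sigma=3^{\sigma/2}-1$,
$$\boxed{\;\theta_E=\frac{n+2}{n+8}\,\frac\epsilon4\left\{e_\sigma+\frac{\epsilon}{n+8}\left[\frac{3(3n+14)}{n+8}\,e_\sigma+(n+2)X_\sigma+6Z_\sigma\right]\right\}+O(\epsilon^3).\;}\tag{3.28}$$

**Table 2.** The expansion (3.28) for several values of $n$.

| $n$ | ordinary ($\sigma=-1$) | special ($\sigma=+1$) |
|---|---|---|
| 1 | $-0.0352\,\epsilon-0.0234\,\epsilon^2$ | $0.0610\,\epsilon-0.0411\,\epsilon^2$ |
| 2 | $-0.0423\,\epsilon-0.0262\,\epsilon^2$ | $0.0732\,\epsilon-0.0358\,\epsilon^2$ |
| 3 | $-0.0480\,\epsilon-0.0278\,\epsilon^2$ | $0.0832\,\epsilon-0.0285\,\epsilon^2$ |
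| $\infty$ | $-0.106\,\epsilon+0.012\,\epsilon^2$ | $0.183\,\epsilon+0.154\,\epsilon^2$ |

## 4. Scaling laws and comparison with earlier work

The scaling forms of [1, 2] make $\theta_E$ observable in two ways. First, for $y^z\ll s\ll t$, the response and correlation functions behave as
$$R\sim s^{-\theta-\theta_E},\qquad C\sim s^{1-\theta-\theta_E}.\tag{4.1}$$

Second, $\theta_E$ enters the decay $t^{-\lambda_1/z}$ of the surface autoresponse and autocorrelation at fixed $s$. Take the profile $m$ of section 3.1 at small $x$, where it scales as $x^b$, and multiply it by $t^{-(d-1)/z}$ to pass to coinciding parallel positions. This gives
$$\lambda_1=\lambda+2b-z\,\theta_E,\qquad \lambda=d-z\theta' .\tag{4.2}$$
The relation proposed in [7, 8], including the large-$n$ exponents of [8], omits the last term. Equation (3.28) supplies that term to order $\epsilon^2$, the order to which $\lambda$ and $b$ are given by (2.2) and (2.3).

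Table 3 compares our result with published simulations of the three-dimensional Ising model.

- Reference [2] reports the exponents $1.05(2)$ (ordinary) and $0.71(2)$ (special) for $C$ in (4.1), against $0.85(2)$ away from the edge.
- Reference [9] reports $\lambda_1/z=2.10(1)$ (ordinary) and $1.16(2)$ (special) from the autocorrelation. From the autoresponse it reports $2.18(3)$ and $1.24(2)$. The values it quotes for the relation without $\theta_E$ are $2.10$ and $1.22$.

We have converted these numbers into estimates of $\theta_E$.

**Table 3.** $\theta_E$ for $n=1$ and $d=3$. The last two rows do not include the uncertainty of $\lambda+2b$.

| | ordinary | special |
|---|---|---|
| order $\epsilon$ [1, 2] | −0.035 | 0.061 |
| order $\epsilon^2$, direct sum | −0.059 | 0.020 |
| order $\epsilon^2$, [1/1] Padé approximant | −0.105 | 0.036 |
| plane magnetisation [2] | −0.20(3) | 0.14(3) |
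| surface autocorrelation [9] | 0.00(1) | 0.06(2) |
| surface autoresponse [9] | −0.08(3) | −0.02(2) |

The opposite signs found at one loop for the two transitions persist in both second-order estimates. The near symmetry of their magnitudes does not persist: the correction enlarges the ordinary exponent and reduces the special one, so that the ordinary effect becomes about three times the larger.

For the ordinary transition the correction moves towards the estimate of [2], and for the special transition it moves away. Neither estimate is reproduced quantitatively. The simulation-based estimates also disagree with one another beyond their quoted errors, so they do not yet provide a sharp test. The second-order term is about two thirds of the first at $\epsilon=1$, and the extrapolations are correspondingly uncertain.

## 5. Conclusions

We have extended the edge exponent of the semi-infinite $O(n)$ model with model A dynamics from first to second order in $\epsilon$, at the ordinary and special transitions and for all $n$. The result is (3.28), with coefficients given exactly by (3.26) and numerically by (3.27).

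All two-loop poles of the moment $M$ cancel as required by a multiplicative renormalisation of the edge field. This tests the picture proposed in [1, 2] beyond the order at which it was introduced. The finite parts of the same integrals reproduce the two-loop values of $\theta'$, $\eta_\parallel^{\rm (ord)}$ and $\eta_\parallel^{\rm (sp)}$.

For the Ising model in three dimensions, the expansion now points to $\theta_E$ between about $-0.06$ and $-0.10$ at the ordinary transition, and between about $0.02$ and $0.04$ at the special one. These ranges are the spread of two extrapolations, not error bars. The ordinary transition is therefore the more promising case for a precise numerical test, ideally one that measures both (4.1) and (4.2) in the same simulation.
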